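\documentclass[aps,pra,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\prt}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Collision of rarefaction waves in Bose-Einstein condensates\\
beyond the hydrodynamic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A condensate released from a box of length $2l$ develops two rarefaction waves, whose collision has been described in the dispersionless approximation. We solve the Gross-Pitaevskii equation itself inside the collision region, to all orders in $1/l$ and with rigorous pointwise error bounds that are uniform up to infinite time. The initial wave function need not be uniform or smooth: it is enough that it be bounded, with real part above a positive constant away from the walls. The density is given by an explicit formula with relative error $O(l^{-4})$. For a uniform condensate we prove that the known hydrodynamic solution has a relative error of order $1/l$, and we find the corresponding correction to the central density in closed form.
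\end{abstract}

\maketitle

\section{Introduction}

Bose-Einstein condensates (BECs) are usually observed after the trap has been switched off, so the interpretation of experiments rests on a theory of their expansion. For harmonic traps the hydrodynamic expansion is self-similar \cite{cd-96,kss-96}. A condensate released from a box \cite{gaunt-13} behaves differently. A rarefaction wave starts from each wall, the two waves meet at the center, and the region where they overlap eventually contains almost all atoms. Ivanov and Kamchatnov \cite{ik-19} found the flow in this region by applying the Riemann method to the dispersionless equations, and supported it by a numerical solution of the Gross-Pitaevskii (GP) equation. The same initial value problem describes rectangular pulses in optical fibers \cite{kw-95}. The dispersionless approach does not show how large its error is, whether the error grows with time, or how to correct it.

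The rigorous results known to us do not answer these questions. The WKB theory of Ref.~\cite{grenier-98} requires smooth data and a bounded interval of hydrodynamic time, and the theory of Ref.~\cite{jlm-99} gives weak limits. Pointwise asymptotics are known for a single step \cite{jenkins-15,flq-21,wy-23}, recently including transition layers \cite{fwz-26}, but a single step produces no collision. Box data were treated for very short times in Ref.~\cite{dm-05} and, for attractive interaction and before the second breaking, in Ref.~\cite{jm-14}. Finally, the Zakharov-Manakov formula \cite{zm-76,dz-03} describes the limit $t\to\infty$ for fixed data. Its error bound depends on the distance of the modulus of the reflection coefficient from unity, which for a long box is exponentially small.

Our aim is to solve the GP equation inside the collision region, with an error controlled at all times. We construct a hydrodynamic flow from the \emph{exact} scattering data of the initial state and show that the wave function differs from it only by universal local corrections. We use the nonlinear steepest descent method \cite{dz-93}, with a phase function of the type introduced in Ref.~\cite{dvz} and the Airy approximation of Ref.~\cite{dkmvz-99}. Integral solutions of the Euler-Poisson equation are familiar in semiclassical inverse scattering \cite{ty-99}. The local correction that we obtain is the genus one term of the formal expansion of Dubrovin and Zhang \cite{dubzh-04,cdz-04}, and our parity argument follows one used for orthogonal polynomials \cite{kt-09}. The new point is that for a box all inequalities required by the method follow from the positivity of the exact scattering data. No WKB analysis of the initial state is therefore needed, and the estimates are uniform in time.

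\section{Formulation of the problem}

In dimensionless variables the one-dimensional GP equation reads
\begin{equation}\label{gp}
 i\psi_t+\tfrac12\psi_{xx}-|\psi|^2\psi=0,\qquad \psi(x,0)=\psi_0(x).
\end{equation}
We allow any measurable complex function $\psi_0$ such that
\begin{equation}\label{box}
 \psi_0=0\ \text{ for }|x|>l,\qquad |\psi_0|\le M,\qquad
 \re\psi_0\ge c_0>0\ \text{ for }|x|\le l-d .
\end{equation}
Thus the profile is arbitrary in two wall layers of width $d$, and between them it may be uneven or discontinuous. Reference \cite{ik-19} deals with $\psi_0=c_0$ for $|x|\le l$.

We fix any $c_1\in(0,c_0)$. Below, $C$ and $\kappa$ denote positive constants which may change from line to line. These constants, and those implied by $O(\cdot)$, by $\asymp$ (two-sided bounds) and by ``large $l$'', depend only on $c_0,c_1,M,d$ and on the order of an expansion or derivative. In particular, they do not depend on $x$, $t$ or the shape of $\psi_0$.

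The initial state enters through the Zakharov-Shabat problem \cite{zs-73}
\begin{equation}\label{zs}
 f_x=\mat{i\la}{\psi_0}{\overline{\psi}_0}{-i\la}f,\qquad
 f(-l)=\binom01,\qquad f(l)=\binom{b(\la)}{A(\la)},
\end{equation}
which defines entire functions $b$ and $A$. We write $F^*(\la)=\overline{F(\bar\la)}$ and introduce the reflection amplitudes at the two walls, $q_R=b/A$ and $q_L=b^*/A$. For real $\la$ we put
\begin{equation}
 L=\ln|A|^2,\qquad \vp_R=\arg q_R,\qquad \vp_L=\arg q_L .
\end{equation}
The phases are needed only near $[-c_1,c_1]$, where they will be shown to have analytic branches.

Let the Riemann invariants $\xi,\eta$ range over the triangle $-c_1\le\eta<\xi\le c_1$, and let
\begin{equation}
 \Delta=\xi-\eta,\quad \rho=\frac{\Delta^2}4,\quad u=\xi+\eta,\quad
 v_\pm=u\pm\sqrt\rho,\quad R(\la)=\sqrt{(\la-\xi)(\la-\eta)} .
\end{equation}
The root has its cut on $[\eta,\xi]$, and $R\sim\la$ at infinity. We define
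\begin{equation}\label{W}
 W(\xi,\eta)=lu+\frac1\pi\int_\xi^\infty\frac{L(s)}{R(s)}\,ds-\langle\vp_R\rangle,
 \qquad \langle F\rangle=\frac1\pi\int_\eta^\xi\frac{F(s)}{|R(s)|}\,ds ,
\end{equation}
and relate $\xi,\eta$ to $x,t$ by the hodograph formulae
\begin{equation}\label{hod}
 x-v_+t=W_\xi,\qquad x-v_-t=W_\eta .
\end{equation}
Our main result is the following.

\emph{For large $l$, Eqs.~(\ref{hod}) map the triangle diffeomorphically onto a region $\Omega$ of the $(x,t)$ plane, in which $\rho\asymp l/t$ and $\xi_x,\eta_x>0$. This region contains all points with $t\ge Cl$, $|x|\le2c_1t-C\sqrt{lt}$. Everywhere in $\Omega$ the solution of Eqs.~(\ref{gp}), (\ref{box}) satisfies}
\begin{align}
 |\psi|^2&=\rho-\frac1{24}\,\frac{\prt^2}{\prt x^2}\ln\frac{\xi_x\eta_x}{\rho^2}
 +O\!\left(\frac{\rho}{l^4}\right),\label{dens}\\
 \arg\psi&=\Phi-\frac{u_x}{12\rho}-\frac1{24\sqrt\rho}\,\frac{\prt}{\prt x}\ln\frac{\xi_x}{\eta_x}
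 +O\!\left(\frac1{l^3}\right)\pmod{2\pi},\label{phase}
\end{align}
\emph{where}
\begin{equation}\label{Phi}
 \Phi=ux-\left(\tfrac12u^2+\rho\right)t-W .
\end{equation}
\emph{The explicit corrections to $\rho$ and $\Phi$ are $O(\rho/l^2)$ and $O(1/l)$, respectively. The expansion continues to every order in $1/l$, with the same uniformity.}

For a non-uniform initial state, $\rho$ and $u$ are not obtained by evolving $|\psi_0|^2$ with the dispersionless equations, whose solution may break. All effects of the earlier evolution are contained in $W$. The result is proved in Secs.~\ref{sec3}--\ref{sec5} and is specialized to a uniform condensate in Sec.~\ref{sec6}.

\section{Riemann-Hilbert method}\label{sec3}

We first recall the facts of the inverse scattering theory that we need \cite{ft-87,dz-03}. Let $\psi_0$ be smooth; this restriction will be removed at the end of Sec.~\ref{sec5}. The function $a=Ae^{2il\la}$ has no zeros for $\im\la\ge0$, and there $\ln a=O(1/\la)$ at infinity for fixed $\psi_0$. The reflection coefficient $r=b/a$ is a Schwartz function on the real axis, and
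\begin{equation}\label{trace}
 AA^*-bb^*=1,\qquad \int L\,d\la=\pi\int|\psi_0|^2dx .
\end{equation}
There is a matrix $Y(\la;x,t)$, analytic off the real axis, whose boundary values from above and below are related by
\begin{equation}\label{rh}
 Y_+=Y_-\mat{1}{r}{-r^*}{e^{-L}},\qquad
 Ye^{-i(\la x-\la^2t)\sigma_3}=I+\frac{Y_1}\la+\frac{Y_2}{\la^2}+\dots\quad(\la\to\infty).
\end{equation}
Here $\sigma_j$ are the Pauli matrices. The matrix $Y$ solves the differential equation in (\ref{zs}) with the potential $\psi(x,t)$, which gives
\begin{equation}\label{rec}
 Y_1=\frac i2\mat{N}{\psi}{-\overline\psi}{-N},\qquad
 (Y_2)_{12}=\frac{\psi_x+N\psi}4,\qquad N=\int_x^\infty|\psi|^2dx' .
\end{equation}

We shall also use the small norm theorem \cite{dkmvz-99,deift-99} in the following form. Let a fixed contour in the $y$ plane consist of finitely many segments, rays and circles meeting transversally. Suppose that a bounded matrix $\cE$ is analytic off the contour, tends to $I$ at infinity, and has a jump $\cE_+=\cE_-J$ with $|J-I|\le\epsilon e^{-|y|^2}$. If $\epsilon$ is small, then the coefficients of $y^{-1}$ and $y^{-2}$ in the expansion of $\cE$ at infinity are $O(\epsilon)$.

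Now we derive the properties of the scattering data which are specific to a box. We claim that
\begin{equation}\label{schur}
 |q_{R,L}|\le1\quad(\im\la\ge0),\qquad 0\le L\le4Ml\quad(\im\la=0),
\end{equation}
and that in a rectangle $U=\{|\re\la|<c_1+\delta,\ |\im\la|<\delta\}$, with $\delta>0$ independent of $l$ and $\psi_0$,
\begin{equation}\label{gap}
 |A|\ge e^{\kappa l},\qquad |q_{R,L}|\asymp1 .
\end{equation}
The transfer matrix of Eq.~(\ref{zs}) has the rows $(A^*,b)$ and $(b^*,A)$. The substitution $(f_1,f_2)(x)\to(-f_2,f_1)(-x)$ then shows that the potential $\overline\psi_0(-x)$ has the same $A$, with $b^*$ in place of $b$. It is therefore enough to consider $q_R$.

Equation (\ref{zs}) gives $(|f_2|^2-|f_1|^2)_x=2\im\la\,|f|^2$ and, for real $\la$, $(|f|^2)_x\le2M|f|^2$. This proves (\ref{schur}). For $B=2\re(f_1\bar f_2)$ we have $|B|\le|f|^2$ and
\begin{equation}\label{B}
 B_x=2\re\psi_0\,|f|^2-4\re\la\,\im(f_1\bar f_2)\ge(c_0-c_1)|f|^2,
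\end{equation}
provided $|x|\le l-d$ and $|\re\la|\le(c_0+c_1)/2$. For real $\la$ we have $|f|\ge1$ and $B(-l+d)\ge-e^{2Md}$, so $B\ge1$ at a fixed distance from the left wall. By Gronwall's inequality, $B\ge1/2$ at the same point if $|\im\la|$ is less than a fixed small number. From there on $B$ grows exponentially by (\ref{B}), so that $B(l-d)\ge e^{\kappa l}$ in a fixed rectangle.

Put $D=(f_1+f_2)|_{x=l-d}$. At this point $|D|^2=|f|^2+B\asymp|f|^2$. The remaining layer has a bounded transfer matrix with bounded inverse. Hence the analytic vector $(b/D,A/D)$ has length $\asymp1$. For real $\la$ the squared moduli of its components differ by $|D|^{-2}\le e^{-\kappa l}$, so both components are $\asymp1$ in modulus. Cauchy's estimate for the derivative extends this to a thinner rectangle, and (\ref{gap}) follows.

Consequently $L=\ln(AA^*)$ and $\vp_{R,L}=\frac1{2i}\ln(q_{R,L}/q_{R,L}^*)$ are analytic in $U$, and $\im\vp_{R,L}$ is bounded there. After decreasing $\delta$ we obtain
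\begin{equation}\label{phi}
 \vp_{R,L}^{(j)}=O(1)\quad(j\ge1),\qquad
 q_{R,L}=e^{i\vp_{R,L}}\sqrt{1-e^{-L}},\qquad e^{-L}=O(e^{-\kappa l})\quad\text{in }U .
\end{equation}
Since $q_Rq_L=bb^*/A^2$, we can choose the branch of $\vp_L$ so that
\begin{equation}\label{sum}
 \vp_R+\vp_L=4l\la-2\im\ln a\qquad\text{for real }\la\in U.
\end{equation}

\section{Hodograph solution}\label{sec4}

For analytic $F$ we have $\langle F\rangle=\frac1{2\pi i}\oint F\,ds/R$, where the contour encircles the cut. Likewise, the part of the integral in (\ref{W}) near $\xi$ is one half of a loop integral around $\xi$. Thus $W$ is smooth, and it inherits from $1/R$ the Euler-Poisson equation
\begin{equation}\label{ep}
 W_{\xi\eta}=\frac{W_\xi-W_\eta}{2\Delta}.
\end{equation}
The integral of $\ln a/R_+$ along the real axis vanishes by Cauchy's theorem, and $R_+=i|R|$ on the cut. Taking the real part and using (\ref{sum}), we get a second representation,
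\begin{equation}\label{W2}
 W=-lu-\frac1\pi\int_{-\infty}^\eta\frac{L(s)}{R(s)}\,ds+\langle\vp_L\rangle .
\end{equation}
We introduce two \emph{positive} measures
\begin{equation}
 d\tau_R=\frac{L(s)\,ds}{2\pi R(s)(s-\eta)}\quad(s>\xi),\qquad
 d\tau_L=\frac{L(s)\,ds}{2\pi R(s)(s-\xi)}\quad(s<\eta),
\end{equation}
and denote divided differences by square brackets. Differentiation of (\ref{W}) and (\ref{W2}) yields
\begin{equation}\label{dW}
 W_\eta=l+\int d\tau_R-\tfrac12\langle\vp_R[s,\eta]\rangle,\qquad
 W_\xi=-l-\int d\tau_L+\tfrac12\langle\vp_L[s,\xi]\rangle .
\end{equation}
The averages are $O(1)$ by (\ref{phi}). One more differentiation shows that $W_{\eta\eta}$ and $W_{\xi\xi}$ are sums of a positive integral and a term $O(1)$.

A primitive of $1/[R(s)(s-\eta)]$ is $(2/\Delta)\sqrt{(s-\xi)/(s-\eta)}$. Since $L\le4Ml$ everywhere and $L\ge\kappa l$ for real $s\in U$, we find $\int d\tau_R\asymp l/\Delta$, and similarly $\int d\tau_L\asymp l/\Delta$. Therefore
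\begin{equation}\label{t}
 t=\frac{W_\eta-W_\xi}{\Delta}\asymp\frac l{\Delta^2}.
\end{equation}
By (\ref{ep}), $W_{\xi\eta}=-t/2$, and the differentials of Eqs.~(\ref{hod}) become
\begin{equation}\label{jac}
 dx-v_+dt=\left(\tfrac32t+W_{\xi\xi}\right)d\xi,\qquad
 dx-v_-dt=\left(\tfrac32t+W_{\eta\eta}\right)d\eta .
\end{equation}
Both coefficients exceed $t$ for large $l$. Hence the map is a local diffeomorphism with $\xi_x,\eta_x>0$ and $t_\xi<0<t_\eta$.

As $t\to\infty$ on the diagonal, each level set of $t$ is a graph $\xi(\eta)$ over a single interval, running from the side $\eta=-c_1$ to the side $\xi=c_1$. Along it $x$ increases with $\eta$, so the map is one-to-one. At its ends $x=\pm2c_1t+O(t\Delta+l/\Delta)=\pm2c_1t+O(\sqrt{lt})$. This proves the assertions about $\Omega$.

We next attach a phase function to the hodograph solution:
\begin{equation}\label{GR}
 G_R=l\la+R(\la)\left[x-l-t\Big(\la+\frac u2\Big)
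 -\frac1{2\pi}\int_\xi^\infty\frac{L(s)\,ds}{R(s)(s-\la)}
 +\frac12\Big\langle\frac{\vp_R(s)}{s-\la}\Big\rangle\right].
\end{equation}
It is analytic off $[\eta,\infty)$ and bounded near $\xi$ and $\eta$. By the Plemelj formulae,
\begin{equation}\label{Gjump}
 G_{R+}-G_{R-}=-iL\quad\text{on }(\xi,\infty),\qquad
 G_{R+}+G_{R-}=2l\la-\vp_R\quad\text{on }(\eta,\xi).
\end{equation}
With $\mu=\la-u/2$ we have $R=\mu-\rho/(2\mu)+\dots$, and the expansion at infinity takes the form
\begin{equation}\label{Ginf}
 G_R=\la x-\la^2t-\frac\Phi2+\frac{N_0}{2\mu}+\dots,
\end{equation}
where $\Phi$ is given by (\ref{Phi}) and $N_0(x,t)$ is real.

Put $G_L=G_R+i\ln a$ in the upper half-plane and $G_L=G_R-i\ln a^*$ in the lower one. Then
\begin{equation}\label{GL}
 G_L=-l\la+R(\la)\left[x+l-t\Big(\la+\frac u2\Big)
 +\frac1{2\pi}\int_{-\infty}^\eta\frac{L(s)\,ds}{R(s)(s-\la)}
 -\frac12\Big\langle\frac{\vp_L(s)}{s-\la}\Big\rangle\right].
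\end{equation}
Indeed, by (\ref{sum}) and (\ref{Gjump}) the difference of the two sides, divided by $R$, is entire and vanishes at infinity.

In $U$ we define $p_R=G_R-l\la+\vp_R/2$ and $p_L=G_L+l\la-\vp_L/2$. Since $\langle(s-\la)^{-1}\rangle=-1/R(\la)$, the ratios $p_{R,L}/R$ equal the brackets in (\ref{GR}) and (\ref{GL}) with $\vp(s)/(s-\la)$ replaced by $\vp[s,\la]$. In view of (\ref{dW}), the hodograph formulae say precisely that these ratios vanish at $\eta$ and $\xi$, respectively. Hence
\begin{equation}\label{p}
\begin{split}
 p_R&=-(\la-\eta)R\,H_R,\qquad H_R=t+\int\frac{d\tau_R(s)}{s-\la}-\tfrac12\langle\vp_R[s,\eta,\la]\rangle,\\
 p_L&=-(\la-\xi)R\,H_L,\qquad H_L=t+\int\frac{d\tau_L(s)}{\la-s}+\tfrac12\langle\vp_L[s,\xi,\la]\rangle .
\end{split}
\end{equation}
It follows that $H_{R,L}\ge t-C$ on $(\eta,\xi)$. Let $D_\eta$ and $D_\xi$ be the discs of radius $\delta_0\Delta$ centered at $\eta$ and $\xi$, where $\delta_0$ is small and fixed. The function $H_R$ is analytic in $D_\eta$, where $|H_R|\asymp t$ and $\arg H_R$ is small. The same holds for $H_L$ in $D_\xi$.

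Finally, consider $\prt_xG_R$ at fixed $\la$ and $t$. It has no jump on $(\xi,\infty)$, changes sign across the cut, and equals $\la+O(1)$ at infinity. By (\ref{p}) it is bounded at $\xi$ and $\eta$. Liouville's theorem, applied to its ratio to $R$, and Eq.~(\ref{Ginf}) give
\begin{equation}\label{Gx}
 \prt_xG_R=\prt_xp_R=\prt_xp_L=R,\qquad \Phi_x=u,\qquad \prt_xN_0=-\rho .
\end{equation}

\section{Collision of rarefaction waves}\label{sec5}

We can now solve the problem (\ref{rh}). Its jump matrix has two factorizations,
\begin{equation}
 \mat10{-r^*}1\mat1r01=\mat1{a^*b}01e^{L\sigma_3}\mat10{-ab^*}1 .
\end{equation}
We draw the rays $\arg(\la-\eta)=\pm2\pi/3$ and $\arg(\la-\xi)=\pm\pi/3$. In the four sectors between these rays and the half-lines $\la<\eta$, $\la>\xi$ (upper left, lower left, upper right, lower right) we put, respectively,
\[
 S=\mat1{-r}01,\quad\mat10{-r^*}1,\quad\mat10{ab^*}1,\quad\mat1{a^*b}01,
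\]
and $S=I$ elsewhere. The matrix
\begin{equation}
 Z=e^{-i\Phi\sigma_3/2}\,YS\,e^{-iG_R\sigma_3}
\end{equation}
is bounded and tends to $I$ at infinity. In the four sectors this follows from $q_{R,L}\to0$ and the sign of $\im(\la^2t)$. By (\ref{Gjump}), $Z$ has no jump on the two half-lines. We orient the rays and the cut from left to right. The jumps on the rays, in the same order as above, and the jump on the cut are
\begin{equation}\label{jumps}
 \mat1{\ve_R}01,\quad\mat10{-\ve_R^*}1,\quad\mat10{-\ve_L}1,\quad\mat1{\ve_L^*}01,\quad
 \mat{e^{-2ip_{R+}}}{|r|}{-|r|}{e^{2ip_{L+}}},
\end{equation}
where $\ve_R=q_Re^{2i(G_R-l\la)}$ and $\ve_L=q_Le^{-2i(G_L+l\la)}$. In terms of $\chi=\psi e^{-i\Phi}$ and $n=N-N_0$, Eqs.~(\ref{rec}), (\ref{Ginf}) and (\ref{Gx}) give
\begin{equation}\label{Zinf}
 Z=I+\frac i{2\mu}\mat n\chi{-\overline\chi}{-n}+\frac{Z_2}{\mu^2}+\dots,\qquad
 (Z_2)_{12}=\frac{\chi_x+n\chi}4,\qquad |\psi|^2=\rho-n_x .
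\end{equation}

In the variable $y=\mu/\Delta$ the rays, the cut and the discs are fixed, and by (\ref{t}) the large parameter is $t\Delta^2\asymp l$ at all times. This is the origin of the uniformity in $t$.

Let us estimate the jumps outside the discs. On the upper left ray, Eqs.~(\ref{hod}), (\ref{dW}) and (\ref{GR}) give
\begin{equation}\label{ray}
 G_R-l\la=-(\la-\eta)R\left[t+\int\frac{d\tau_R(s)}{s-\la}\right]
 +\frac R2\Big\langle\frac{\vp_R(s)}{s-\la}-\vp_R[s,\eta]\Big\rangle .
\end{equation}
The imaginary part of the last term is $O(1+|\la|)$ by (\ref{phi}). Near the cut this is seen by writing the term as $-\frac12\vp_R(\la)+\frac12(\la-\eta)R\langle\vp_R[s,\eta,\la]\rangle$.

Write $\arg(\la-\xi)=\pi-\vartheta$, so that $0<\vartheta<\pi/3$. Then $\arg[-(\la-\eta)R]=(\pi-\vartheta)/2$, while $0<\arg(s-\la)^{-1}\le\vartheta$ for $s\ge\xi$. Since $\tau_R$ is positive, the integral in (\ref{ray}) contributes a positive imaginary part. Using $|\la-\xi|\ge|\la-\eta|$, we obtain
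\[
 \im(G_R-l\la)\ge\tfrac{\sqrt3}2\,t|\la-\eta|^2-C(1+|\la|).
\]
Together with (\ref{schur}) and (\ref{t}) this yields $|\ve_R|\le e^{-\kappa l(1+|y|^2)}$ outside $D_\eta$.

On the upper right ray put $\vartheta=\arg(\la-\eta)\in(0,\pi/3)$. Then $\arg[(\la-\xi)R]=(\pi+\vartheta)/2$ and $-\vartheta\le\arg(\la-s)^{-1}<0$ for $s\le\eta$, so (\ref{GL}) gives the same bound for $\ve_L$. The lower rays follow by conjugation.

On the cut $|r|=1+O(e^{-\kappa l})$, and the diagonal entries in (\ref{jumps}) are
\begin{equation}\label{diag}
 \exp[-2(\la-\eta)|R|H_R],\qquad \exp[-2(\xi-\la)|R|H_L].
\end{equation}
Outside the discs both are $O(e^{-\kappa l})$. There we therefore approximate $\Lambda Z$ by
\begin{equation}
 P=\ga^{\sigma_3}\Lambda,\qquad \ga=\Big(\frac{\la-\xi}{\la-\eta}\Big)^{1/4},\qquad
 \Lambda=\mat1{-i}1i ,
\end{equation}
where $\ga(\infty)=1$. The jump of $P$ on the cut is $i\sigma_2$, as required.

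Inside $D_\eta$, Eq.~(\ref{phi}) gives $\ve_R=e^{2ip_R}[1+O(e^{-\kappa l})]$. The product of the two entries (\ref{diag}) is $e^{-L}$. So in this disc the second entry is at most $\exp(-\kappa l+C\delta_0^{3/2}l)$, which is exponentially small when $\delta_0$ is small. Thus, up to $O(e^{-\kappa l})$, the jumps in $D_\eta$ are obtained from (\ref{jumps}) by the replacements
\begin{equation}\label{model}
 \ve_R\to e^{2ip_R},\qquad \ve_R^*\to e^{-2ip_R},\qquad |r|\to1,\qquad e^{2ip_{L+}}\to0 .
\end{equation}

This model problem is solved by Airy functions. For $0<\arg(\la-\eta)<2\pi$ put
\[
 z=(\la-\eta)\left[\tfrac32H_R\sqrt{\xi-\la}\right]^{2/3},\qquad \zeta=\tfrac23z^{3/2}=ip_R .
\]
For small $\delta_0$ the arguments of $z$ and $\la-\eta$ differ by less than $\pi/6$, and $|\zeta|\asymp l$ on $\prt D_\eta$. The entire functions
\[
 w_0=-i\Ai(z),\qquad w_1=e^{-i\pi/6}\Ai(e^{-2\pi i/3}z),\qquad w_2=e^{-5\pi i/6}\Ai(e^{-4\pi i/3}z)
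\]
satisfy $w_0=w_1+w_2$. We define
\begin{equation}
 P_\eta=2\sqrt\pi\,(\ga z^{1/4})^{\sigma_3}\mat{w_j}{w_k}{w_j'}{w_k'}e^{-\zeta\sigma_3},
\end{equation}
where $(j,k)=(1,0)$, $(1,2)$, $(0,2)$ for $\arg(\la-\eta)$ in $(0,\frac{2\pi}3)$, $(\frac{2\pi}3,\frac{4\pi}3)$, $(\frac{4\pi}3,2\pi)$, respectively. The factor $\ga z^{1/4}$ is analytic and nonzero in the disc, so the relation $w_0=w_1+w_2$ gives exactly the jumps (\ref{model}). The matrices $P_\eta^{\pm1}$ are bounded by a power of $l$.

For $|\arg z|<\pi$ the Airy function has the expansions
\[
 2\sqrt\pi\Ai(z)\sim z^{-1/4}e^{-\zeta}\alpha(-\zeta),\qquad
 2\sqrt\pi\Ai'(z)\sim-z^{1/4}e^{-\zeta}\beta(-\zeta),
\]
where $\alpha(\zeta)=1+\frac5{72}\zeta^{-1}+\dots$ and $\beta(\zeta)=1-\frac7{72}\zeta^{-1}+\dots$ are power series in $1/\zeta$. We denote their even and odd parts by the subscripts $e$ and $o$. In all three sectors we obtain on $\prt D_\eta$
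\begin{equation}\label{Jeta}
 J=P_\eta P^{-1}\sim\ga^{\sigma_3}\mat{\alpha(\zeta)}{-i\alpha(-\zeta)}{\beta(\zeta)}{i\beta(-\zeta)}
 \Lambda^{-1}\ga^{-\sigma_3}
 =\mat{\alpha_e}{\ga^2\alpha_o}{\ga^{-2}\beta_o}{\beta_e},\qquad\zeta=ip_R .
\end{equation}

The half-turn $\la\to u-\la$ exchanges the two discs, inverts $\ga$, and brings $p_L$ to the form of $p_R$ in (\ref{p}). Let $\widehat P_\eta$ be constructed as $P_\eta$, with $p_L(u-\la)$ in place of $p_R(\la)$. Then $P_\xi(\la)=\sigma_1\widehat P_\eta(u-\la)\sigma_3$ reproduces the jumps (\ref{jumps}) in $D_\xi$ up to $O(e^{-\kappa l})$, and on $\prt D_\xi$
\begin{equation}\label{Jxi}
 J=P_\xi P^{-1}\sim\mat{\beta_e}{\ga^2\beta_o}{\ga^{-2}\alpha_o}{\alpha_e},\qquad\zeta=ip_L .
\end{equation}

We define $\cE=\Lambda ZP^{-1}$ outside the discs, and use $P_\eta$ or $P_\xi$ instead of $P$ inside them. On the circles $\cE_{\rm out}=\cE_{\rm in}J$ with $J\sim I+\sum_{k\ge1}J^{(k)}$. Here $J^{(k)}=O(l^{-k})$ is the term with $\zeta^{-k}$. It is single-valued in the disc, with a pole only at the center. On the rest of the contour the jump of $\cE$ is $I+O(e^{-\kappa l(1+|y|^2)})$.

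Starting from $\cE^{(0)}=I$, we solve recursively
\begin{equation}\label{recur}
 \cE^{(k)}_{\rm out}-\cE^{(k)}_{\rm in}=\sum_{j=1}^k\cE^{(k-j)}_{\rm in}J^{(j)}
\end{equation}
by taking for $\cE^{(k)}_{\rm out}$ the sum of the principal parts of the right-hand side at $\eta$ and $\xi$. Then $\cE^{(k)}=O(l^{-k})$, and the small norm theorem applies to $\cE(\sum_{k\le m}\cE^{(k)})^{-1}$ with $\epsilon=O(l^{-m-1})$. Let $e_k$ be the coefficient of $1/y$ in $\cE^{(k)}_{\rm out}$ at infinity. We compare $\Lambda Z\Lambda^{-1}=\cE\ga^{\sigma_3}$ with (\ref{Zinf}), using $\ln\ga=-\Delta/(4\mu)+O(\mu^{-3})$. The terms with $1/\mu$ give, for every $m$,
\begin{equation}\label{all}
 \frac12\mat{\sqrt\rho-\re\chi}{i(n+\im\chi)}{i(n-\im\chi)}{\re\chi-\sqrt\rho}
 =\Delta\sum_{k=1}^me_k+O(\Delta\,l^{-m-1}).
\end{equation}
This is the expansion to all orders. The terms with $1/\mu^2$ give $(Z_2)_{12}=O(\Delta^2/l)$, whence
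\begin{equation}\label{chix}
 \chi_x=O(\Delta^2/l).
\end{equation}

By (\ref{Jeta}) and (\ref{Jxi}), $J^{(k)}$ is diagonal for even $k$ and off-diagonal for odd $k$. The recursion passes this property on to $e_k$. Hence the expansions of $n$ and $\im\chi$ contain only odd $k$, and that of $\re\chi$ only even $k$.

To evaluate the terms we put $h_{R,L}=1/H_{R,L}$. By Cauchy's estimate, all the quantities
\begin{equation}\label{X}
 \Delta^{j-2}h_R^{(j)}(\eta),\qquad\Delta^{j-2}h_L^{(j)}(\xi),\qquad j=0,1,2,\dots,
\end{equation}
are $O(1/l)$. Writing (\ref{recur}) in the variable $y$, we see that the entries of $e_k$ are homogeneous polynomials of degree $k$ in these quantities, with numerical coefficients. Substitution of (\ref{p}) into $\prt_xp_R=R$ gives
\begin{equation}\label{hx}
 h_R(\eta)=\tfrac32\eta_x,\qquad
 \prt_xh_R(\la)=h_R(\la)\left[\frac{h_R(\la)-h_R(\eta)}{\la-\eta}-\frac{\xi_x}{2(\la-\xi)}\right].
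\end{equation}
The same formulae hold for $h_L$ with $\xi$ and $\eta$ interchanged. Consequently $\Delta_x/\Delta^2$ is linear in the quantities (\ref{X}), and the operator $\Delta^{-1}\prt_x$ raises the degree of a homogeneous polynomial in them by one. Thus
\begin{equation}\label{deriv}
 \prt_x^j(\Delta e_k)=O(\Delta^{j+1}l^{-k-j}).
\end{equation}
Setting $\la=\eta$ in (\ref{hx}) and adding the term $\eta_xh_R'(\eta)$ due to the motion of $\eta$, and doing the same at $\xi$, we find
\begin{equation}\label{hprime}
 (\ln\eta_x)_x=\frac53h_R'(\eta)+\frac{\xi_x}{2\Delta},\qquad
 (\ln\xi_x)_x=\frac53h_L'(\xi)-\frac{\eta_x}{2\Delta}.
\end{equation}

The first terms of (\ref{Jeta}) and (\ref{Jxi}) are, respectively,
\[
 J^{(1)}=\frac{ih_R}{72}\mat0{5(\la-\eta)^{-2}}{-7R^{-2}}0,\qquad
 J^{(1)}=\frac{ih_L}{72}\mat0{-7R^{-2}}{5(\la-\xi)^{-2}}0 ,
\]
and $\Delta e_1$ is the sum of their residues at $\eta$ and $\xi$. By (\ref{all}), (\ref{hx}) and (\ref{hprime}), the first-order parts of $n$ and $\im\chi$ are
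\begin{align}
 n_1&=\frac5{72}\big[h_R'(\eta)+h_L'(\xi)\big]-\frac7{72}\,\frac{h_L(\xi)-h_R(\eta)}\Delta
 =\frac1{24}\,\prt_x\ln\frac{\xi_x\eta_x}{\rho^2},\label{n1}\\
 \chi_1&=\frac5{72}\big[h_R'(\eta)-h_L'(\xi)\big]-\frac7{72}\,\frac{h_L(\xi)+h_R(\eta)}\Delta
 =-\frac1{24}\,\prt_x\ln\frac{\xi_x}{\eta_x}-\frac{u_x}{6\Delta}.
\end{align}
By parity, $\re\chi=\sqrt\rho\,[1+O(l^{-2})]$ and $\im\chi=\chi_1+O(\Delta l^{-3})$. So $\arg\chi=\chi_1/\sqrt\rho+O(l^{-3})$, which is Eq.~(\ref{phase}).

For the density we must differentiate the expansion of $n$. Let $g=n-n_1-n_3-n_5$ be its remainder after three terms. Then $g=O(\Delta l^{-7})$ by (\ref{all}) with $m=6$. Since $n_{xx}=\rho_x-(|\chi|^2)_x$, Eqs.~(\ref{chix}) and (\ref{deriv}) give $g_{xx}=O(\Delta^3/l)$. Take an $x$ interval of length $X=l^{-3}/\Delta$. On it $\xi$ and $\eta$ change by $O(\Delta l^{-4})$, so our estimates, applied with a slightly larger $c_1$, hold throughout. Taylor's formula yields
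\[
 |g_x|\le\frac2X\sup|g|+\frac X2\sup|g_{xx}|=O(\Delta^2l^{-4}).
\]
The derivatives of $n_3$ and $n_5$ obey the same bound by (\ref{deriv}). Therefore $|\psi|^2=\rho-\prt_xn_1+O(\rho l^{-4})$, which is Eq.~(\ref{dens}). The stated sizes of the explicit corrections also follow from (\ref{deriv}).

It remains to remove the smoothness of $\psi_0$, on which none of the constants depends. By cutting off and mollifying, we approximate $\psi_0$ in $L^2$ by smooth functions satisfying (\ref{box}) with $d+1$ in place of $d$. By Gronwall's inequality, $A$ and $b$ converge uniformly on the real axis and on compact sets. The trace formula (\ref{trace}) controls the tails of the integral in (\ref{W}). Hence $W$ converges locally uniformly with all its derivatives, and Eqs.~(\ref{t}), (\ref{jac}), with their consequences for $\Omega$, hold in the limit.

The GP equation is globally well posed in $L^2$ \cite{tsutsumi-87}, so at each $t$ the estimates pass to the limit for almost every $x$. They then hold for every $x$, because $\psi(\cdot,t)$ is continuous for $t>0$. Indeed, the free propagator maps $L^1$ into bounded continuous functions with norm $O(t^{-1/2})$. Moreover $\psi_0\in L^1$, and $|\psi|^2\psi\in L^4_{t,\rm loc}L^1_x$ by the Strichartz estimates, so Duhamel's integral converges in the supremum norm. This completes the proof.

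\section{Uniform initial distribution}\label{sec6}

We now return to the problem of Ref.~\cite{ik-19}, choosing the units so that $\psi_0=1$ for $|x|\le l$. Here $c_1$ may be any number less than one. Let $\nu=\sqrt{\la^2-1}\sim\la$ in the upper half-plane and $\omega=i(\la-\nu)$. On $(-1,1)$ we have $\omega=e^{i\arcsin\la}$. Equation (\ref{zs}) has constant coefficients and gives
\begin{equation}\label{flat}
 b=\frac{\sin2l\nu}\nu,\qquad
 \ln a=2l\omega-\ln(1+\omega^2)+\ln\left(1+\omega^2e^{4il\nu}\right).
\end{equation}
We continue $\nu$ through $(-1,1)$. In the half-strip $|\re\la|<c_1+\delta$, $\im\la>-\delta$ we have $\im\nu\ge\kappa$, so the last term is $O(e^{-\kappa l}/(1+|\la|))$. As $b>0$ on $(-1,1)$, it follows that $\vp_R=-\arg A=\arcsin\la+O(e^{-\kappa l})$.

The integral term in (\ref{W}) equals $(2/\pi)\re\int_\xi^{\xi+i\infty}\ln a\,d\la/R$. Inserting (\ref{flat}) and returning the first two terms to the real axis, we get $W=lW_0+W_1+\widetilde W$, where
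\begin{equation}\label{W01}
 W_0=u+\frac4\pi\int_\xi^1\sqrt{\frac{1-s^2}{(s-\xi)(s-\eta)}}\,ds,\qquad
 W_1=-\frac2\pi\int_\xi^\infty\frac{\ln|1+\omega^2(s)|}{R(s)}\,ds-\langle\arcsin s\rangle .
\end{equation}
On the vertical path $\la=\xi+is$ we have $R=\sqrt{is(\Delta+is)}$. Differentiating under the integral sign there, we see that the derivatives of order $j\ge1$ are $O(\Delta^{-j})$ for $W_0$ and $W_1$, and $O(e^{-\kappa l}\Delta^{-j})$ for $\widetilde W$.

The function $l(W_0-2)$ solves Eq.~(\ref{ep}) and equals $-l(\xi-\eta)$ on the characteristics $\xi=1$ and $\eta=-1$. This is the Goursat problem solved in Ref.~\cite{ik-19}. By uniqueness, $lW_0$ is the potential of that work up to a constant, now written as a single elliptic integral. Its collision region corresponds to $-1<\eta<\xi<1$ and is exhausted by our triangles as $c_1\to1$.

Let us compare the two solutions at the same point $(x,t)$. Equations (\ref{hod}) state that $\Phi$ is stationary with respect to $\xi$ and $\eta$. We measure the deviations of $\xi,\eta$ from the stationary point for $lW_0$ in units of its $\Delta$. The derivation of (\ref{t}) and (\ref{jac}) applies to $lW_0$, with $2l\omega$ in place of $\ln a$ and with $\vp_{R,L}=0$. So the unperturbed Hessian is diagonal with entries of modulus $\asymp l$, and the third derivatives are $O(l)$. The derivatives of the perturbation $W_1+\widetilde W$ are $O(1)$. By the implicit function theorem, $\xi$ and $\eta$ shift by $O(\Delta/l)$. With (\ref{dens}), this proves that \emph{the density found in Ref.~\cite{ik-19} has relative error $O(1/l)$, uniformly in time, wherever $|\xi|,|\eta|\le c_1$.}

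This order cannot be improved, as we now show at $x=0$. By symmetry $\eta=-\xi$ there, so $\rho=\xi^2$ and $\langle\vp_R\rangle=0$. The substitution $s=\xi\cosh\theta$ in (\ref{W}) turns Eq.~(\ref{t}) into
\begin{equation}\label{center0}
 \pi\rho t=-\frac12\int_\xi^\infty\frac{sL'(s)\,ds}{\sqrt{s^2-\xi^2}} .
\end{equation}
The part $4l\sqrt{1-s^2}$ of $L$ contributes $2lE(1-\rho)$, where $E(m)$ and $K(m)$ denote the complete elliptic integrals with parameter $m$. For the part $L_1=-2\ln|1+\omega^2|$ we have
\[
 -\tfrac12sL_1'=1-\frac{s\,\Theta(s-1)}{\sqrt{s^2-1}}+\frac1{s^2-1},
\]
where $\Theta$ is the step function. The pole is integrated in the principal value sense, since the integral is the real part of one passing above $s=1$. The first two terms together contribute $\frac12\ln[(1-\rho)/\rho]$. With $w=\sqrt{s^2-\xi^2}/s$, the last one becomes the principal value of $\int_0^1dw/(w^2-1+\rho)$. We arrive at
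\begin{equation}\label{center}
 \pi\rho t=2lE(1-\rho)+\frac12\ln\frac{1-\rho}\rho-\frac{\artanh\sqrt{1-\rho}}{\sqrt{1-\rho}}+O(e^{-\kappa l}),
 \qquad |\psi(0,t)|^2=\rho\,[1+O(l^{-2})],
\end{equation}
uniformly for $0<\rho\le c_1^2$.

The first term on the right is the hydrodynamic result. Put $k=\sqrt{1-\rho}$. Since $\artanh k=\ln[(1+k)/\sqrt\rho]$, the sum of the next two terms is less than $\ln[k/(1+k)]<-\ln2$, and it tends to $-\ln2$ as $\rho\to0$. The function $E(1-\rho)/\rho$ is decreasing, with a bounded logarithmic derivative with respect to $\ln\rho$. Hence \emph{the hydrodynamic solution overestimates the central density by a relative amount $\asymp1/l$ at all these times}. At late times this amount is $\ln2/(2l)$ to leading order.

The correction depends on the shape of the walls. Consider the profile $\psi_0=\tanh(l-|x|)$, $|x|\le l$, which describes healing at hard walls. For $x<0$ the sum $f_+=f_1+f_2$ obeys $f_+''=-\nu^2f_+$ with $f_+(-l)=1$, $f_+'(-l)=-i\la$, and the difference is $f_-=(f_+'-\psi_0f_+)/(i\la)$. Reflection symmetry gives $A=\frac12(f_+^2+f_-^2)|_{x=0}$ and, for real $\la$, $b=B(0)$. With exponentially small remainders of the same kind as above, we find
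\[
 \ln a\simeq2l\omega-\ln(1+\omega^2)-2\ln(1+\omega),\qquad \vp_R\simeq2\arcsin\la .
\]
The new term adds to $-\frac12sL'$ the quantity $1-(1-s^2)^{-1/2}$ for $s<1$ and $1-s(s^2-1)^{-1/2}$ for $s>1$. By (\ref{center0}), the expression for $\pi\rho t$ in (\ref{center}) acquires the additional term
\begin{equation}
 \frac12\ln\frac{1-\rho}\rho-K(1-\rho).
\end{equation}
It tends to $-2\ln2$ as $\rho\to0$, so the late-time correction is three times larger than for a sharp edge.

\section{Conclusion}

Inside the region where the two rarefaction waves overlap, a condensate released from a box is described by the single potential (\ref{W}), even if its initial profile is rough. Equations (\ref{dens}) and (\ref{phase}) hold at all times at which $\Omega$ is nonempty. In particular, Eqs.~(\ref{dW}) and (\ref{t}) give $\rho t\to L(x/2t)/(2\pi)$ as $t\to\infty$ at fixed $x/t$, so the solution joins the hydrodynamic stage to the Zakharov-Manakov regime. For a uniform condensate the relative error of the density is reduced from order $l^{-1}$ to $O(l^{-4})$. The leading correction comes from the scattering data of the walls and is one order larger than the local dispersive correction.

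The result does not cover the simple waves, the layers separating them from the collision region, or the fronts with vacuum. For a non-uniform state it covers the part of the cloud where the Riemann invariants are smaller in modulus than the lower bound $c_0$. We have not evaluated the constants in the error bounds, so the accuracy for a particular moderate $l$ remains to be determined.

\end{document}
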